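\documentclass[12pt]{article}
\usepackage{times,amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\eps{\varepsilon}
\def\ZZ{\mathbb Z}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\cD{{\cal D}}

\begin{document}

\title{\bf The instability index of coating and rimming flows
with weak surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the instability index of steady thin films on a rotating
horizontal cylinder, for every flux below Moffatt's critical value, in the
lubrication model with weak surface tension $\eps$ and weak hydrostatic
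pressure $\delta$. If $|\delta|^3$ is small compared with $\eps$, each of
these flows is asymptotically stable under axially uniform disturbances, and
its index under general disturbances is given by an explicit formula. Near
the critical flux, the flow is stable on cylinders of every length. If
$|\delta|^3$ is large compared with $\eps$, the flow is unstable and the
index obeys a Weyl law. The proof factors the linearized operator with the
help of a Riccati equation. We also answer a question of Burchard and
Chugunova, by showing that the instability index of a strongly elliptic
operator without imaginary eigenvalues is the index of a self-adjoint
differential operator whose inverse solves Lyapunov's equation.
\end{abstract}

\section{Introduction}

A layer of viscous liquid on the wall of a horizontal cylinder can be kept
from draining by spinning the cylinder. Whether the resulting steady flow
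survives small disturbances depends on the spectrum of a non-selfadjoint
fourth order operator $A$. We are interested in its {\em instability index}
$\kappa(A)$, the total algebraic multiplicity of the eigenvalues with
positive real part.

In the lubrication approximation, the film thickness $h(t,x,y)$ satisfies
\begin{equation}\label{eq:model}
h_t+\Bigl(h-\frac{h^3}{3}\cos x\Bigr)_x
+\nabla\cdot\Bigl\{\frac{h^3}{3}\bigl(\delta\sin x\,\nabla h
+\eps\nabla(h+\Delta h)\bigr)\Bigr\}=0\,,
\end{equation}
see \cite{Pukhnachev,BKO,Benilov}. Here $x$ is the angle and $y$ is the axial
variable, which we take to be periodic with period $\ell$. The parameter
$\eps>0$ measures surface tension, and $\delta$ measures hydrostatic
pressure. We allow both signs of $\delta$, so that the liquid may be inside
the cylinder ({\bf rimming flow}) or outside ({\bf coating flow}).

For $\eps=\delta=0$, Moffatt \cite{Moffatt} and Johnson \cite{Johnson} found
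a smooth steady state $H_0(x)$ for each value $0<q<2/3$ of the flux. It is
the smallest positive root of
$$
H_0-\tfrac13H_0^3\cos x=q\,,
$$
and it develops a corner as $q\to2/3$. Small disturbances travel around the
cylinder with speed $1/n(x)$, where
\begin{equation}\label{eq:def-n}
n=\frac1{1-H_0^2\cos x}=\frac{H_0}{3q-2H_0}\,,
\end{equation}
and they neither grow nor decay \cite{OBrien}. Stability is therefore decided
by the two small terms in Eq.~(\ref{eq:model}), both of which are singular
perturbations. Hydrostatic pressure alone makes the linearized problem
ill-posed, although the eigenvalues stay on the imaginary axis. This
{\em explosive instability} was discovered by Benilov, O'Brien and Sazonov
\cite{BOS} and analyzed in \cite{CKP,BLM}. Benilov, Kopteva and O'Brien
\cite{BKO} then asked whether surface tension stabilizes the film. They found
that it damps most modes, but makes some of them unstable in a range of
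parameters. Formal expansions and computations of the growth rates, with and
without axial dependence, can be found in \cite{HK,AJ,BO,Benilov}.

Rigorous results are more limited. Burchard and Chugunova \cite{BC} proved
that $\kappa(A)$ can be read off from a finite Fourier truncation, whose size
depends on the unknown solution of Lyapunov's equation. Karabash,
Lienstromberg and Vel\'azquez \cite{KLV} established stability and Hopf
bifurcation for axially uniform flows, and Joussen, Laudien, Lienstromberg
and Vel\'azquez \cite{JLLV} studied the problem with axial dependence. These
two papers fix the surface tension and perturb around a film of constant
thickness. We are not aware of a proof of stability for Moffatt's flows away
from that limit, even when $\delta=0$.

To describe our results, let $\av f$ denote the mean of a $2\pi$-periodic
function, and set
\begin{equation}\label{eq:def-Kc}
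K_c=1-q\,\frac{\av{H_0^6\,n^4\sin^2x}}{\av{H_0^3\,n}}\,,
\qquad K_l=\Bigl(\frac{2\pi l}{\ell}\Bigr)^2\,.
\end{equation}
We write $A$ for the linearization of Eq.~(\ref{eq:model}) about a steady
state $H(x)$, and $A_0$ for its restriction to functions of $x$ alone. Both
have the eigenvalue zero, because mass is conserved.

\begin{theorem}[Instability index]\label{thm:main}
Let $0<q<2/3$. There are constants $c,C>0$, depending only on $q$, such that
for $\eps+|\delta|\le c$ Eq.~(\ref{eq:model}) has a steady state $H(x)$ of
flux $q$ with $|H-H_0|\le C(\eps+|\delta|)$ and the following properties.
\begin{itemize}
\item[(a)] Assume that $|\delta|^3\le c\eps$. Then zero is a simple
eigenvalue of $A_0$, and all other eigenvalues of $A_0$ satisfy
$\Re\lambda\le-c\eps$. If $|K_l-K_c|\ge C\eps^{1/3}$ for all $l\ge1$, then
\begin{equation}\label{eq:index}
\kappa(A)=2\,\#\{l\ge1 \mid K_l<K_c\}\,,
\end{equation}
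and the only eigenvalue of $A$ on the imaginary axis is the simple
eigenvalue zero.
\item[(b)] In the same range $|\delta|^3\le c\eps$,
$$
\sup_{t\ge0}\,\|e^{tA_0}\|_{L^2\to L^2}\ge c\,\exp\bigl(c\,\delta^2/\eps\bigr)\,.
$$
\item[(c)] If $\delta\to0$ and $\eps/|\delta|^3\to0$ with $\ell$ fixed, then
$$
\kappa(A_0)\sim\frac1\pi\sqrt{\frac{|\delta|}{\eps}}
\int_0^\pi\!\sqrt{\sin x}\,dx\,,\qquad
\kappa(A)\sim\frac{\ell\,|\delta|}{2\pi\eps}\,.
$$
\end{itemize}
\end{theorem}

Thus weak surface tension stabilizes each of Moffatt's smooth flows against
axially uniform disturbances when $\eps\gg|\delta|^3$, and fails to do so
when $\eps\ll|\delta|^3$. The ratio $|\delta|^3/\eps$ is the square of the
film thickness scale, measured in units of the capillary length. For
$|\delta|^3\ll\eps\ll\delta^2$ the explosive instability survives as an
exponentially large transient, as in a convectively unstable flow \cite{HM}.
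The unstable modes counted in Eq.~(\ref{eq:index}) are of Rayleigh--Plateau
type. We will see that $K_c$ is negative when $q$ is near $2/3$, so that
these modes disappear, however long the cylinder. Stability and instability
carry over to the nonlinear equation (Corollary~\ref{cor:nonlinear}).

Our second result concerns the general method of \cite{BC}, which compares
$A$ with a self-adjoint solution $U$ of Lyapunov's equation $A^*U+UA=V$.
Burchard and Chugunova asked whether a bounded positive definite $V$ can be
found for which $U$ is the inverse of a differential operator.
Theorem~\ref{thm:Lyap} shows that the answer is yes for every strongly
elliptic operator on a closed manifold that has no imaginary eigenvalues.
Proposition~\ref{prop:order} shows that the order of $U^{-1}$ cannot be
bounded in terms of the order of $A$.

The proof of Theorem~\ref{thm:main} has to overcome two difficulties. The
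damping is of size $\eps$, which may be much smaller than the destabilizing
coefficient $\delta$. Moreover, an unbounded number of modes must be
controlled at once. We split off a first order factor from $\lambda-A$, and
thereby reduce the eigenvalue problem to a scalar equation that is exact for
all frequencies up to order $\eps^{-1/3}$. Without surface tension, the model
is reversible under $(t,x)\mapsto(-t,-x)$; this is the symmetry studied in
\cite{BLM}. Comparing the factor with its mirror image removes the
contribution of $\delta$ to all orders. What remains is an explicit damping
rate, whose sign is given by Chebyshev's inequality.

Some questions remain open. We locate the transition at
$\eps\asymp|\delta|^3$ but do not determine the constant. The basin of
attraction that we obtain depends on $\eps$. Flows with shocks or pools,
which carry more than Moffatt's critical mass, are not treated.

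\section{Steady states and norms}
\label{sec:steady}

We write $\partial=d/dx$ and $\check f(x)=f(-x)$. The periodic Sobolev space
of order $k$ over $L^2$ is denoted by $W^k$, with norm $\|\cdot\|_k$, and
$(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $L^2$. In
Sections~\ref{sec:steady}--\ref{sec:index} all constants depend only on $q$,
unless stated otherwise. Set
$$
\eta=\eps^{1/3}\,,\qquad
|||u|||_k=\sum_{j=0}^3\eta^j\|\partial^ju\|_k\,,\qquad
\cS=\delta\sin x\,\partial+\eps(\partial+\partial^3)\,.
$$

\begin{lemma}[Uniform inverse]\label{lem:inverse}
Let $v$ be a smooth positive periodic function, and let $k\ge0$. If
$|\delta|$ is sufficiently small, then $v+\cS$ maps $W^{k+3}$ bijectively
onto $W^k$, and
$$
\|u\|_k\le C\|(v+\cS)u\|_k\,.
$$
If in addition $|\delta|\le\eta\le1$, then $|||u|||_k\le C\|(v+\cS)u\|_k$.
The constants depend only on $k$, on a positive lower bound for $v$, and on
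an upper bound for $\|v\|_{C^k}$.
\end{lemma}

\begin{proof}
The operator $\partial+\partial^3$ is skew-adjoint and commutes with
$\partial$. Integrating by parts once in the term with $\delta$, we find for
$0\le j\le k$ that
$$
\Re\bigl(\partial^j(v+\cS)u,\partial^ju\bigr)\ge
(\min v-C|\delta|)\|\partial^ju\|^2-C\|u\|_{j-1}\|\partial^ju\|\,,
$$
where the last term is absent for $j=0$. The first estimate follows by
induction. Since $v+\cS$ is elliptic and has index zero, it is bijective.
For $|\delta|\le\eta\le 1$ we have
$\eta^3\|u'''\|_k\le\|(v+\cS)u\|_k+C\|u\|_k+C\eta\|u'\|_k$, and interpolation
gives the second estimate.
\end{proof}

A positive function $H(x)$ is a steady state of flux $q$ precisely when
\begin{equation}\label{eq:steady}
g(H)+\cS H=\cos x\,,\qquad g(h)=\frac{3(h-q)}{h^3}\,.
\end{equation}
On $(0,3q/2)$ we have $g'>0$, and $g$ increases from $-\infty$ to
$4/(9q^2)>1$. Hence $H_0=g^{-1}(\cos x)$ is smooth, even and nonconstant, and
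$g'(H_0)>0$.

\begin{lemma}[Steady states]\label{lem:steady}
For $\eps+|\delta|$ sufficiently small, Eq.~(\ref{eq:steady}) has a unique
solution in a fixed $L^\infty$-neighborhood of $H_0$. It is smooth, and
$$
\|H-H_0\|_{12}\le C(\eps+|\delta|)\,,\qquad \|H-\check H\|_8\le C\eps\,.
$$
\end{lemma}

\begin{proof}
For $u=H-H_0$, the equation reads
$$
\bigl(g'(H_0)+\cS\bigr)u=-\cS H_0-\bigl\{g(H_0+u)-g(H_0)-g'(H_0)u\bigr\}\,.
$$
The term in braces vanishes to second order at $u=0$. By
Lemma~\ref{lem:inverse}, the contraction principle applies in a ball of
radius $C(\eps+|\delta|)$ in $W^{12}$. Smoothness follows from the
differential equation. The difference of two solutions near $H_0$ lies in the
nullspace of $\tilde v+\cS$, where $\tilde v$ is an average of values of $g'$,
and therefore vanishes.

The reflected function $\check H$ solves Eq.~(\ref{eq:steady}) with $\eps$
replaced by $-\eps$. Consequently
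$(\tilde v+\cS)(H-\check H)=-2\eps(\check H'+\check H''')$, where
$\tilde v=\int_0^1g'(\check H+t(H-\check H))\,dt$. Another application of
Lemma~\ref{lem:inverse} gives the last claim.
\end{proof}

Let $p=H^3/3$ and $b=pg'(H)=3q/H-2$. Using Eq.~(\ref{eq:steady}), we obtain
for the linearization
\begin{equation}\label{eq:def-A}
Au=-(bu)_x-\delta\,\nabla\cdot(p\sin x\,\nabla u)
-\eps\,\nabla\cdot\bigl(p\nabla(u+\Delta u)\bigr)\,.
\end{equation}
This operator is sectorial on $L^2$, with domain $W^4$ and compact resolvent.
On functions $u(x)e^{2\pi ily/\ell}$ it acts as $A_K$ with $K=K_l$, where
\begin{equation}\label{eq:def-AK}
-A_Ku=(bu)'+\delta\cF u+\eps\cG u
\end{equation}
and
\begin{align*}
\cF&=p\sin x\,(\partial^2-K)+(p\sin x)'\,\partial\,,\\
\cG&=(\partial p\,\partial-Kp)(\partial^2+1-K)\\
&=p\,\partial^4+p'\partial^3+(1-2K)p\,\partial^2+(1-K)p'\partial-K(1-K)p\,.
\end{align*}
We will use only the following facts about the coefficients. With
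$p_0=H_0^3/3$, Lemma~\ref{lem:steady} gives
\begin{equation}\label{eq:coeff}
\|p-p_0\|_8+\|b-1/n\|_8\le C(\eps+|\delta|)\,,\qquad
\|p-\check p\|_8+\|b-\check b\|_8\le C\eps\,.
\end{equation}
The function $n$ is smooth, positive, even and nonconstant. Finally,
Eq.~(\ref{eq:def-n}) shows that
\begin{equation}\label{eq:def-P}
p_0=P(n)\,,\qquad P(n)=\frac{9q^3n^3}{(1+2n)^3}\,,
\end{equation}
so that $P>0$ and $\dot P=dP/dn\ge0$. We write $\nu=\av n$.

\section{The Riccati equation}
\label{sec:Riccati}

In this section and the next, we assume that $|\delta|\le\eta$, and we allow
$K$ to be complex. The size of the frequency is measured by
$$
\Omega=1+|\lambda|+|K|^{1/2}\,,\qquad\omega=\eta\,\Omega\,.
$$
Given a differential operator ${\cal L}$ and a function $m$, let ${\cal L}[m]$
be the function $u^{-1}{\cal L}u$, where $u=\exp\int m$. Thus
$\partial[m]=m$, $\partial^2[m]=m'+m^2$, and
$$
\partial^3[m]=m''+3mm'+m^3\,,\qquad
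\partial^4[m]=m'''+4mm''+3m'^2+6m^2m'+m^4\,.
$$
The function $u$ solves $A_Ku=\lambda u$ on the line if and only if
\begin{equation}\label{eq:Riccati}
\lambda+b'+bm+\delta\cF[m]+\eps\cG[m]=0\,.
\end{equation}
For $\eps=\delta=0$, the solution is $m_0=n'/n-\lambda n$.

\begin{lemma}[Construction of $m$]\label{lem:Riccati}
There exists $r>0$ such that for $\omega<r$, Eq.~(\ref{eq:Riccati}) has a
periodic solution $m(x;\lambda,K)$ with
\begin{equation}\label{eq:m-estimate}
\|m-m_0\|_{C^3}\le C\omega\Omega\,.
\end{equation}
It is holomorphic in $(\lambda,K)$, and
$m(x;\bar\lambda,\bar K)=\overline{m(x;\lambda,K)}$.
\end{lemma}

\begin{proof}
Let $T=b/p+\cS$. We divide Eq.~(\ref{eq:Riccati}) by $p$ and write it as
$$
Tm=-(\lambda+b')/p+R(m)\,,
$$
where $-pR(m)$ collects the terms of $\delta\cF[m]+\eps\cG[m]$ other than
$p\cS m$. Choose $M$ so that $|||T^{-1}((\lambda+b')/p)|||_4\le M\Omega/2$,
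and consider the ball $|||m|||_4\le M\Omega$.

Up to coefficients that are bounded in the algebra $W^4$, the terms of
$\cG[m]$ are monomials $K^a\,\partial^{j_1}m\cdots\partial^{j_i}m$. Let
$e=2a+i\ge1$ be the degree of such a monomial, and let $J=j_1+\dots+j_i$.
Then $e+J\le4$, and the only term with $e=1$ and $J=3$ is $pm'''$, which is
part of $p\cS m$. On the ball, each of the others contributes to $R(m)$ at
most
$$
C\eta^{3-J}\Omega^e\le C\omega\Omega
$$
in the norm of $W^4$, provided that $\omega\le1$. The terms from $\cF$ are
multiples of $\delta m^2$, $\delta K$ and $\delta m$, and obey the same bound.
Since $R$ is a polynomial, its Lipschitz constant from $|||\cdot|||_4$ to
$W^4$ on the ball is at most $C\omega$. By Lemma~\ref{lem:inverse}, the map
$m\mapsto T^{-1}\{-(\lambda+b')/p+R(m)\}$ is a contraction of the ball when
$\omega$ is small.

The iterates starting from zero are polynomials in $(\lambda,K)$ with real
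coefficients, and they converge locally uniformly. This proves the last two
claims. By Eq.~(\ref{eq:coeff}) we have
$\|Tm_0+(\lambda+b')/p\|_4\le C\omega$. Hence
$\|T(m-m_0)\|_4\le C\omega\Omega$, and Eq.~(\ref{eq:m-estimate}) follows from
Lemma~\ref{lem:inverse} and the embedding $W^4\subset C^3$.
\end{proof}

We will decrease $r$ finitely many times without further comment. Define
$$
\Theta(\lambda,K)=-\av{m(\cdot\,;\lambda,K)}\,.
$$
Eq.~(\ref{eq:m-estimate}), together with Cauchy's estimate on a circle of
radius $\Omega$ about $\lambda$, shows that for $\omega\le r$
\begin{equation}\label{eq:Theta}
\Theta=\nu\lambda+O(\omega\Omega)\,,\qquad
\partial_\lambda\Theta=\nu+O(\omega)\,.
\end{equation}
In particular, for fixed $K$ the function $\Theta$ is injective on the disk
$\{\lambda\mid\omega\le r\}$.

\begin{lemma}[Factorization]\label{lem:factor}
Let $\omega\le r$. Then $\lambda$ is an eigenvalue of $A_K$ if and only if
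$\Theta(\lambda,K)\in i\ZZ$. Every such eigenvalue is algebraically simple.
\end{lemma}

\begin{proof}
Division on the right by $\partial-m$ gives
$\partial^j=\cD_j(\partial-m)+\partial^j[m]$, where $\cD_1=1$,
$\cD_2=\partial+m$, and
\begin{align*}
\cD_3&=\partial^2+m\partial+2m'+m^2\,,\\
\cD_4&=\partial^3+m\partial^2+(3m'+m^2)\partial+3m''+5mm'+m^3\,.
\end{align*}
We insert this into Eq.~(\ref{eq:def-AK}). The remainders cancel by
Eq.~(\ref{eq:Riccati}), and so $\lambda-A_K=\cN(\partial-m)$ with
$$
\cN=b+\delta\bigl\{p\sin x\,\cD_2+(p\sin x)'\bigr\}
+\eps\bigl\{p\cD_4+p'\cD_3+(1-2K)p\cD_2+(1-K)p'\bigr\}\,.
$$
Since $\|m\|_{C^2}\le C\Omega$, inspection of the terms shows that
$\|(\cN-pT)u\|\le C\omega|||u|||_0$. By Lemma~\ref{lem:inverse}, $\cN$ is
invertible on periodic functions. The eigenfunctions of $A_K$ are therefore
the periodic solutions of $u'=mu$. They exist exactly when $\av m\in i\ZZ$,
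and they are multiples of a single function $u_0$ that has no zeros.

Differentiating the factorization with respect to $\lambda$ and applying the
result to $u_0$, we obtain $u_0=-\cN(u_0\,\partial_\lambda m)$. If
$(\lambda-A_K)u_1=u_0$ had a periodic solution, it would satisfy
$(u_1/u_0)'=-\partial_\lambda m$. This is impossible, because
$\partial_\lambda\Theta\ne0$.
\end{proof}

\section{Estimates for the damping rate}
\label{sec:damping}

The error in Eq.~(\ref{eq:Theta}) is far too large to reveal the sign of
$\Re\lambda$. That sign depends on the part of $\Theta$ that is even in
$\lambda$, which can be computed much more accurately. With
$X=K-\lambda^2n^2$ and $P=P(n(x))$, let
\begin{equation}\label{eq:def-E}
E(\lambda,K)=\av{PnX(X-1)}-\lambda^2\av{(5P+4n\dot P)\,n\,n'^2}
+K\av{\dot P\,n'^2}\,.
\end{equation}

\begin{lemma}[Reflection estimate]\label{lem:reflect}
For $\omega\le r$,
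$$
\Theta(\lambda,K)+\Theta(-\lambda,K)=2\eps E(\lambda,K)
+O(\eps\,\omega\,\Omega^4)\,.
$$
\end{lemma}

\begin{proof}
Let $m^\sharp(x)=-m(-x;-\lambda,K)$. This function also satisfies
Eq.~(\ref{eq:m-estimate}), because $n$ is even. Reflecting
Eq.~(\ref{eq:Riccati}), we find that
$$
\lambda+(\check b)'+\check b\,m^\sharp+\delta\check\cF[m^\sharp]
-\eps\check\cG[m^\sharp]=0\,,
$$
where $\check\cF$ and $\check\cG$ are formed with $\check p$ in place of $p$.
Note that the sign of $\eps$ has changed, while that of $\delta$ has not. We
subtract this from Eq.~(\ref{eq:Riccati}). For $w=m-m^\sharp$ and
$o=b-\check b$, the result is
\begin{equation}\label{eq:w}
bw+\delta p\sin x\,w'
+\delta\bigl\{p\sin x\,(m+m^\sharp)+(p\sin x)'\bigr\}w=f\,,
\end{equation}
where
\begin{align*}
f&=-o'-om^\sharp-\delta(\cF-\check\cF)[m^\sharp]
-\eps\bigl(\cG[m]+\check\cG[m^\sharp]\bigr)\\
&=-o'-om_0-2\eps\,\cG_0[m_0]+O(\eps\omega\Omega^4)\,.
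\end{align*}
Here $\cG_0$ is formed with $p_0$, and the error is uniform in $x$ by
Eqs.~(\ref{eq:coeff}) and (\ref{eq:m-estimate}).

The third term on the left of Eq.~(\ref{eq:w}) is $O(\omega)w$. Taking the
real part of the inner product with $w$ and integrating by parts gives
$\|w\|\le C\|f\|\le C\eps\Omega^4$. Next we multiply Eq.~(\ref{eq:w}) by $n$,
take the mean, and integrate by parts again. Since $nb=1+O(\eta)$, this yields
$$
\av w=\av{nf}+O(\eps\omega\Omega^4)\,.
$$
The terms with $o$ do not contribute, because
$n(o'+om_0)=(no)'-\lambda n^2o$ and $o$ is odd. As
$\av w=-\Theta(\lambda,K)-\Theta(-\lambda,K)$, it remains to show that
$\av{n\,\cG_0[m_0]}=E$.

Let $\phi=\exp(-\lambda\int n)$, so that $\exp\int m_0=n\phi$. Then
$(\partial^2+1-K)(n\phi)=\psi\phi$ with
$\psi=n''-3\lambda nn'+(1-X)n$. We move the other factor of $\cG_0$ onto
$\phi^{-1}$. There are no boundary terms, since all products that occur are
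periodic. Discarding the means of odd functions, we obtain
\begin{align*}
\av{n\,\cG_0[m_0]}&=\bigl\langle\psi\,\{\lambda(Pn)'-PX\}\bigr\rangle\\
&=\av{PnX(X-1)}-\av{PXn''}-3\lambda^2\av{nn'(Pn)'}\,.
\end{align*}
Finally, $-\av{PXn''}=\av{(\dot PX-2\lambda^2nP)n'^2}$ and
$(Pn)'=(P+n\dot P)n'$, which gives Eq.~(\ref{eq:def-E}).
\end{proof}

\begin{lemma}[Sign of the damping]\label{lem:sign}
For all integers $j\ne0$ and all $K\ge0$,
$$
E(ij/\nu,K)\ge c\,(j^2+K)^2\,.
$$
Furthermore, $E(0,K)=\av{Pn}\,K(K-K_c)$, and $K_c<1$.
\end{lemma}

\begin{proof}
For $\lambda=ij/\nu$, the last two terms in Eq.~(\ref{eq:def-E}) are
nonnegative. Both $PnX$ and $X-1$ are increasing functions of $n$. By
Chebyshev's inequality, the mean of their product is at least the product of
their means. Hence
$$
E\ge\av{PnX}\,(\av X-1)\ge c\,(j^2+K)
\Bigl\{K+j^2\Bigl(\frac{\av{n^2}}{\nu^2}-1\Bigr)\Bigr\}\,.
$$
Since $n$ is not constant, $\av{n^2}>\nu^2$, which proves the first claim.

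For $\lambda=0$ we have $E=\av{Pn}K(K-1)+K\av{\dot Pn'^2}$. Differentiating
$g(H_0)=\cos x$ and Eq.~(\ref{eq:def-n}) gives $H_0'=-p_0n\sin x$ and
$n'=3qn^2H_0'/H_0^2$. Therefore
$\dot Pn'^2=p_0'n'=\frac q3H_0^6n^4\sin^2x$, and the second claim follows
from Eq.~(\ref{eq:def-Kc}).
\end{proof}

\section{Restriction to low frequencies}
\label{sec:index}

We now show that the region $\omega\le r$ contains all eigenvalues that
matter for stability.

\begin{lemma}[High frequencies]\label{lem:high}
Let $\beta>0$ be sufficiently small, and assume that $\eta\le\beta$ and
$|\delta|\le\beta\eta$. If $K\ge0$ and $\lambda$ is an eigenvalue of $A_K$
with $\Re\lambda\ge-\beta/\eta$, then $\omega\le C\beta^{1/4}$.
\end{lemma}

\begin{proof}
Let $u$ be an eigenfunction with $\|u\|=1$. Set
$w=\eta^2(\partial^2-K)u$ and $Y=\|w\|$, so that
$\|\eta u'\|^2+\eta^2K=-(w,u)\le Y$. In the identity
$$
\eta\lambda+\eta\bigl((bu)',u\bigr)+\eta\delta(\cF u,u)+\eta^4(\cG u,u)=0\,,
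$$
the second term is $O(Y^{1/2})$ and has real part $O(\eta)$. The third term
is $O(\beta Y)$. The fourth equals
$$
\bigl(w+\eta^2u,\;pw+\eta^2p'u'\bigr)=(pw,w)+O\bigl(\eta(1+Y^2)\bigr)\,.
$$
Taking real parts gives $Y^2\le C\beta(1+Y^2)$, and so $Y^2\le C\beta$. The
identity itself then shows that $\eta|\lambda|\le C\beta^{1/4}$. Moreover,
$\eta K^{1/2}\le Y^{1/2}\le C\beta^{1/4}$.
\end{proof}

\begin{proposition}[Growth rates]\label{prop:rates}
Assume that $|\delta|\le\eta\le r/8$ and $K\ge0$. Let $\lambda$ be an
eigenvalue of $A_K$ with $\omega\le r$, and let $\Theta(\lambda,K)=ij$. Then
$\Omega\le C(1+|j|+K^{1/2})$, and
\begin{equation}\label{eq:rates}
\Re\lambda=-\frac\eps\nu\,E(ij/\nu,K)+O(\eps\omega\Omega^4)\,.
\end{equation}
If $\eta(1+K^{1/2})\le r/2$, there is exactly one such eigenvalue
$\lambda_0(K)$ with $j=0$. It is real, and
\begin{equation}\label{eq:lambda0}
\lambda_0(K)=-\frac\eps\nu\av{Pn}\,K
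\Bigl\{K-K_c+O\bigl(\eta(1+K)^{3/2}\bigr)\Bigr\}\,.
\end{equation}
\end{proposition}

\begin{proof}
By Eq.~(\ref{eq:Theta}), $\lambda=ij/\nu+O(\omega\Omega)$. This gives the
bound on $\Omega$, and shows that
$E(\lambda,K)=E(ij/\nu,K)+O(\omega\Omega^4)$. Since $K$ is real,
$\Theta(\bar\lambda,K)=-ij$. Integrating $\partial_\lambda\Theta$ along the
segment from $\bar\lambda$ to $-\lambda$, we obtain
$$
\Theta(\lambda,K)+\Theta(-\lambda,K)=\Theta(-\lambda,K)-\Theta(\bar\lambda,K)
=-2\bigl(\nu+O(\omega)\bigr)\Re\lambda\,.
$$
Eq.~(\ref{eq:rates}) now follows from Lemma~\ref{lem:reflect}.

For complex $K$ with $\eta(1+|K|^{1/2})\le r/2$, Rouch\'e's theorem on the
circle $|\lambda|=1+|K|^{1/2}$ provides a zero $\lambda_0(K)$ of $\Theta$.
It is unique by injectivity. Hence it is holomorphic in $K$, and real for
real $K$. For $K\ge1$, Eq.~(\ref{eq:lambda0}) is a special case of
Eq.~(\ref{eq:rates}).

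For complex $K$ with $|K|\le2$ we have $\lambda_0=O(\eta)$ and
$\Theta(-\lambda_0,K)=-2(\nu+O(\eta))\lambda_0$. Lemma~\ref{lem:reflect} then
gives
$$
\lambda_0(K)+\frac\eps\nu E(0,K)=O(\eps\eta)\,.
$$
The range of $A_0$ consists of functions of mean zero, so zero is an
eigenvalue of $A_0$. Its label is $j=0$, since $\Theta(0,0)=O(\eta)$. Thus the
left hand side vanishes at $K=0$, and Schwarz' lemma improves the error to
$O(\eps\eta|K|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix $\beta\le r/8$ so small that Lemma~\ref{lem:high} gives $\omega\le r/2$,
and let $c\le\beta^3$. By Lemma~\ref{lem:factor}, every eigenvalue of $A_K$
with $\Re\lambda\ge-\beta/\eta$ is simple and carries a label $j\in\ZZ$. If
$j\ne0$, then Proposition~\ref{prop:rates} and Lemma~\ref{lem:sign} show that
$$
\Re\lambda\le-\eps\,(c'-Cr)(j^2+K)^2\le-c''\eps\,,
$$
where $c'$ comes from Lemma~\ref{lem:sign} and $r$ was chosen small enough.
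This leaves only $\lambda_0(K)$. For $K=0$, it is the eigenvalue zero. For
$K\ge2$, the error in the braces of Eq.~(\ref{eq:lambda0}) is at most
$Cr(1+K)$, while $K-K_c\ge(1+K)/3$, so that $\lambda_0(K)<0$. For $0<K\le2$,
the eigenvalue $\lambda_0(K)$ has the sign of $K_c-K$ as soon as
$|K-K_c|\ge C\eta$. Since $A$ is the direct sum of the operators $A_{K_l}$
over $l\in\ZZ$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $a>0$ be a small constant. Set $K=0$ and
$$
\tau=a\sqrt{|\delta|/\eps}\,,\qquad\lambda=1+i\tau\,,\qquad
\Lambda=|\delta|\tau^2=a^2\delta^2/\eps\,.
$$
We may assume that $\Lambda\ge1$. Then $\tau\ge1$ and $\omega\le Ca$, so that
Lemma~\ref{lem:Riccati} applies. We have
$\eps\cG[m]=O(\eps\tau^4)=O(a^2\Lambda)$ and
$m^2=-\tau^2n^2+O(\omega\tau^2+\tau)$. The real part of
Eq.~(\ref{eq:Riccati}) therefore gives
$$
\Re m=\Lambda\bigl\{{\rm sgn}(\delta)\,p_0n^3\sin x+O(a)\bigr\}+O(1)\,.
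$$
Let $x_0=0$ if $\delta>0$, and $x_0=\pi$ otherwise. On $[x_0,x_0+2\pi]$, the
function $u=\exp\int_{x_0}^xm$ satisfies
$\log|u|=\Lambda\{\Phi+O(a)\}+O(1)$. Here
$\Phi={\rm sgn}(\delta)\int_{x_0}^xp_0n^3\sin x$ vanishes at both ends of the
interval and has a maximum $\Phi_*>0$ in the middle.

Choose a cutoff function $\chi$ that vanishes near the ends and equals $1$
where $\Phi\ge\Phi_*/4$. Then $(\lambda-A_0)(\chi u)=-[A_0,\chi]u$ is
supported where $\Phi\le\Phi_*/4$, and is bounded by
$C(1+|\delta|\Omega+\eps\Omega^3)|u|\le C|u|$. For $a$ sufficiently small, it
follows that
$$
\|(\lambda-A_0)(\chi u)\|\le Ce^{\Lambda\Phi_*/3}\,,\qquad
\|\chi u\|\ge c\,e^{2\Lambda\Phi_*/3}\,.
$$
Since $\Re\lambda=1$, the Laplace transform formula for the resolvent gives
$\|(\lambda-A_0)^{-1}\|\le\sup_t\|e^{tA_0}\|$, and the proof is complete.
\end{proof}

\begin{corollary}[Nonlinear stability]\label{cor:nonlinear}
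In the range of Theorem~\ref{thm:main}(a), the flow $H$ is exponentially
asymptotically stable in $W^4$ among axially uniform solutions of the same
mass. Under the condition on $K_l$ stated there, it is exponentially
asymptotically stable among all solutions of the same mass if $K_1>K_c$.
Whenever $\kappa(A)>0$, it is unstable.
\end{corollary}

\begin{proof}
We use the principle of linearized stability
\cite[Theorems 9.1.2 and 9.1.3]{Lunardi}. Let $A$ be sectorial, with dense
domain $D$ in a Banach space $X$. Let $G$ be a smooth map from a neighborhood
of $0\in D$ to $X$, with $G(0)=0$ and $G'(0)=0$. Then the zero solution of
$u_t=Au+G(u)$ is exponentially stable in $D$ if the spectral bound of $A$ is
negative. It is unstable if the part of the spectrum in the open right half
plane is nonempty and bounded away from the imaginary axis.

Eq.~(\ref{eq:model}) has this form for $u=h-H$, where $X$ and $D$ consist of
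the functions of mean zero in $L^2$ and $W^4$, in one or two variables.
Passing to functions of mean zero lowers the multiplicity of the eigenvalue
zero by one, and leaves the rest of the spectrum unchanged.
\end{proof}

\section{Counting unstable eigenvalues}
\label{sec:Weyl}

When $\eps\ll|\delta|^3$, the rotation is too slow to carry growing waves out
of the overhanging half of the cylinder. After rescaling, $A$ is then close
to a self-adjoint operator.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We treat $A_0$ and $A$ together, in dimension $d=1$ and $d=2$ respectively.
We may assume that the sign of $\delta$ is fixed, and write
$s(x)={\rm sgn}(\delta)\sin x$. Let $\theta=\sqrt{\eps/|\delta|}$, and
compare $B=\eps\delta^{-2}A$ with the self-adjoint operator
$$
S=-\theta^4\Delta\,p_0\Delta-\theta^2\nabla\cdot p_0s\nabla\,.
$$
The transport term in $B$ is $-(\theta/|\delta|)\,\theta\partial_x\,b$, and
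$\theta/|\delta|=\sqrt{\eps/|\delta|^3}\to0$. By Eqs.~(\ref{eq:def-A}) and
(\ref{eq:coeff}), $B-S$ is a polynomial of degree at most four in
$\theta\nabla$, whose coefficients tend to zero uniformly.

Fix $t>1$ with $S\le t-1$, and let $R_0=(t-S)^{-1}$. By ellipticity,
$(1-\theta^2\Delta)^2R_0$ is uniformly bounded. Hence
$\gamma=\|(B-S)R_0\|\to0$, and the trace norm satisfies
$\|R_0\|_{\rm tr}\le C\theta^{-d}$. For
$R=(t-B)^{-1}=R_0\{I-(B-S)R_0\}^{-1}$ it follows that
$$
\|R-R_0\|\le2\gamma\,,\qquad
\|R-R_0\|_{\rm tr}\le C\gamma\theta^{-d}\,.
$$
The eigenvalues $z_i$ of $R$, repeated according to multiplicity, thus
satisfy $|\Im z_i|\le2\gamma$ and $\sum|z_i|\le C\theta^{-d}$. By Lidskii's
theorem, $\sum z_i^k={\rm tr}\,R_0^k+O(\gamma\theta^{-d})$ for each $k\ge1$.
Consequently,
\begin{equation}\label{eq:moments}
\theta^d\sum_if(\Re z_i)-\theta^d\,{\rm tr}\,f(R_0)\to0
\end{equation}
for every polynomial $f$ that is divisible by $z^2$. Approximating
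$f(z)/z^2$ uniformly by polynomials, we extend Eq.~(\ref{eq:moments}) to all
continuous functions $f$ that vanish near zero.

Let $\mu$ be an eigenvalue of $B$, and let $z=(t-\mu)^{-1}$. If $\Re z>1/t$,
then $\Re\mu>0$. For the converse, note that either $\mu\in\sigma(S)$, or
$$
1\le\|(B-S)(\mu-S)^{-1}\|\le
\gamma\Bigl(1+\frac{|t-\mu|}{{\rm dist}(\mu,\sigma(S))}\Bigr)\,.
$$
If $\Re\mu>0$, this forces $\mu$ to lie within $C\gamma$ of $[0,t-1]$, and so
$\Re z\ge1/t-C\gamma$. By Eq.~(\ref{eq:moments}), for every fixed $\zeta>0$
the number $\kappa(B)$ lies between the numbers of eigenvalues of $S$ above
$\zeta$ and above $-\zeta$, up to an error $o(\theta^{-d})$.

The semiclassical Weyl law for self-adjoint elliptic operators
\cite[Chapter 9]{DS} states that the number of eigenvalues of $S$ above
$\zeta$ is
$$
(2\pi\theta)^{-d}\Bigl({\rm vol}\bigl\{p_0(s|\xi|^2-|\xi|^4)>\zeta\bigr\}
+o(1)\Bigr)\,,
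$$
where the volume is taken in phase space. This volume is continuous in
$\zeta$. At $\zeta=0$ it is the volume of $\{|\xi|^2<s(x)\}$, which equals
$2\int_0^\pi\sqrt{\sin x}\,dx$ for $d=1$, and $2\pi\ell$ for $d=2$.
\end{proof}

\section{Lyapunov's equation}
\label{sec:Lyap}

This section is independent of the previous ones. Let $A$ be a scalar or
matrix differential operator of order $2k$, with smooth coefficients on a
closed manifold. We assume that $A$ is {\bf strongly elliptic}, in the sense
that
\begin{equation}\label{eq:Garding}
\Re(Au,u)\le-c\|u\|_k^2+C\|u\|^2\,.
\end{equation}
If Lyapunov's equation has a solution with $V$ positive definite, then $A$
has no imaginary eigenvalues. We show that there is no further obstruction to
choosing $U^{-1}$ as a differential operator. The construction uses quadratic
forms in the time derivatives of a solution. For ordinary differential
equations this is a classical device, see Willems and Trentelman \cite{WT}.

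\begin{theorem}[Differential Lyapunov operators]\label{thm:Lyap}
Assume that $A$ has no eigenvalues on the imaginary axis. Then there is an
invertible self-adjoint elliptic differential operator $L$, bounded from
above, such that
$$
AL+LA^*\ge I\,,\qquad\kappa(L)=\kappa(A)\,.
$$
Its inverse $U$ solves $A^*U+UA=V$, where $V$ is bounded and $(Vu,u)>0$ for
all $u\ne0$.
\end{theorem}

\begin{proof}
Let $B=A^*$. For a quadratic form $Q$ on smooth functions, let $\dot Q$ be
its derivative along $u_t=Bu$. The embedding $W^k\subset L^2$ is compact, and
$B^{-1}$ is bounded and injective. Ehrling's lemma and
Eq.~(\ref{eq:Garding}) therefore give constants with
$$
2\Re(Bf,f)\le-c_1\|f\|^2+C_1\|B^{-1}f\|^2\,.
$$
Choose $\rho$ with $\rho^2\ge2C_1/c_1$, such that $B$ has no eigenvalue of
modulus $\rho$. Let $\pi$ be the monic polynomial whose $N$ roots are the
eigenvalues of $B$ in $|z|<\rho$, repeated according to multiplicity. Then
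$v=\pi(B)u$ lies in the complementary spectral subspace, on which
$\rho B^{-1}$ has spectral radius less than one. Choose $J\ge1$ so that
$(\rho B^{-1})^{J+1}$ is a contraction on that subspace. Set
$v_j=(B/\rho)^jv$ and $Q_1(u)=\sum_{j=0}^J\|v_j\|^2$. Since
$\|v_{-1}\|\le\|v_J\|$,
$$
\dot Q_1\le-c_1Q_1+\frac{C_1}{\rho^2}\sum_{j=-1}^{J-1}\|v_j\|^2
\le-\frac{c_1}2\,Q_1\,.
$$

The vector $Y=(u,Bu,\dots,B^{N-1}u)$ evolves by
$Y_t=\Gamma Y+(0,\dots,0,v)$, where $\Gamma$ is the companion matrix of
$\pi$. This matrix has no imaginary eigenvalues. Applying Lyapunov's theorem
to its stable and unstable parts, we find a Hermitian matrix $Z$ with
$\Gamma^*Z+Z\Gamma\ge2I$. Then $Q_0(u)=(ZY,Y)$ satisfies
$\dot Q_0\ge\|Y\|^2-C\|v\|^2$. (If $N=0$, we take $Q_0=0$.) For sufficiently
large $M$, the form $Q=Q_0-MQ_1$ satisfies
$$
\dot Q\ge\|Y\|^2+\|v\|^2\ge\|u\|^2\,.
$$

By construction, $Q(u)=(Lu,u)$ for a symmetric differential operator $L$,
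whose principal part is that of $-M\rho^{-2J}A^{N+J}B^{N+J}$. Hence $L$ is
elliptic, self-adjoint and bounded from above, and the last inequality says
that $AL+LA^*\ge I$. If $Lu=0$, then $\dot Q(u)=0$ and so $u=0$. Thus $U=L^{-1}$
exists. The operator $V=A^*U+UA=U(AL+LA^*)U$ is bounded, since $L$ has order
at least $2k$, and $V\ge U^2$.

Finally, $Q$ increases strictly along nonzero solutions of $u_t=Bu$. Letting
$t\to-\infty$ shows that $Q$ is positive on the unstable subspace of $B$,
which has dimension $\kappa(A)$. Letting $t\to\infty$ shows that $Q$ is
negative on the smooth functions in the stable subspace, which have
codimension $\kappa(A)$. Therefore $\kappa(L)=\kappa(A)$.
\end{proof}

The order of $L$ in this construction may be large. This cannot be avoided,
even for fourth order operators on the circle.

\begin{proposition}[The order is unbounded]\label{prop:order}
For every $k$ there is an operator $A=-\partial^4+a(x)$ with no imaginary
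eigenvalues, where $a$ is a complex trigonometric polynomial, such that no
nonzero symmetric differential operator $L$ of order at most $k$ with smooth
coefficients satisfies $AL+LA^*\ge0$.
\end{proposition}

\begin{proof}
Let $N=k+5$. We first construct an operator $B$ of this form with eigenvalues
$i,2i,\dots,Ni$. Choose short disjoint closed intervals $I_1,\dots,I_N$ of
equal length, and let $\mu$ be the lowest eigenvalue of $\partial^4$ on $I_j$
with clamped ends; it is simple. Let $\chi_0\ge0$ be smooth and vanish exactly
on the union of the intervals. Let $\chi_j$ be smooth, equal to $1$ on $I_j$
and to $0$ on the other intervals. Consider
$$
-\partial^4-s\chi_0+\sum_{j=1}^N(\mu+\zeta_j)\chi_j\,,\qquad
|\zeta_j-ij|\le\tfrac14\,.
$$
As $s\to\infty$, the resolvent converges to that of the direct sum of the
clamped operators $-\partial^4+\mu+\zeta_j$, extended by zero. This follows
from monotone convergence of forms \cite{Simon}, and by compactness the
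convergence is in norm, uniformly in $\zeta$. For large $s$ there are thus
simple eigenvalues $\lambda_j(\zeta)$, continuous in $\zeta$, with
$|\lambda_j-\zeta_j|<1/8$. This remains true when $\chi_0,\dots,\chi_N$ are
replaced by sufficiently close trigonometric polynomials. Brouwer's theorem,
applied to the map $\zeta_j\mapsto\zeta_j+ij-\lambda_j(\zeta)$, provides $B$.
Its eigenfunctions $f_1,\dots,f_N$ are analytic and linearly independent, so
their Wronskian has only finitely many zeros.

For small $t>0$, the operator $A_t=B^*-t$ has no imaginary eigenvalues.
Suppose that, along a sequence $t\to0$, there are nonzero symmetric operators
$L_t=\sum_{j\le k}l_j\partial^j$ with
$$
G_t=A_tL_t+L_tA_t^*=\sum_{j\le k+4}g_j\partial^j\ge0\,.
$$
Comparing coefficients, we see that
\begin{equation}\label{eq:triangular}
g_{j+4}=-2l_j+\mbox{(a linear differential expression in
$l_{j+1},\dots,l_k$)}\,.
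\end{equation}
In particular, $G_t\ne0$. The expression $(G_te^{ijx},e^{ijx})$ is a
polynomial in $j$ of degree at most $k+4$, which is nonnegative on the
integers. By Schwarz' inequality it does not vanish identically, and we
normalize its values at $j=0,\dots,k+4$ to have sum one. Using Schwarz'
inequality again, all matrix elements $(G_te^{ijx},e^{ij'x})$ are bounded by
a fixed polynomial in $j$ and $j'$. Taking $j=0,\dots,k+4$, we conclude that
the coefficients $g_j$ are bounded in a Sobolev space of negative order. By
Eq.~(\ref{eq:triangular}), the same holds for the $l_j$.

Along a subsequence, we obtain limits $L$ and $G=B^*L+LB\ge0$ with
distributional coefficients, and $G\ne0$ by the normalization. Since the
eigenvalues $ij$ are imaginary, $(Gf_j,f_j)=0$, and hence $Gf_j=0$ for
$j=1,\dots,N$. It follows that the coefficients of $G$ are supported on the
zeros of the Wronskian. By Eq.~(\ref{eq:triangular}), so are those of $L$.
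Thus $(Lu,u)$ is a nonzero sum of Hermitian forms in the derivatives of $u$
at finitely many points. Let $u^{(d)}(x_0)$ be a derivative of highest order
that occurs. Then $(Gu,u)=2\Re(LBu,u)$ is an affine function of
$u^{(d+4)}(x_0)$, which is nonconstant for a suitable choice of the lower
derivatives. This contradicts $G\ge0$.
\end{proof}

The proposition also settles the stronger form of the question in which $V$
is required to have a bounded inverse. If $V\ge cI$ and $U=L^{-1}$, then
$AL+LA^*=LVL\ge cL^2$. When $A$ has order four, this forces $L$ to have order
at most four, and the case $k=4$ gives a counterexample.

\section{Examples}
\label{sec:examples}

We conclude by evaluating the formulas in three cases.

\begin{itemize}
\item {\em Small flux.} As $q\to0$ we have $n=1+q^2\cos x+O(q^4)$, and
$$
K_c=1-\tfrac12q^4+O(q^6)\,,\qquad E(i/\nu,0)=3q^7+O(q^9)\,.
$$
The first formula recovers the Rayleigh--Plateau threshold $\ell=2\pi$. The
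second shows that the slowest axially uniform mode decays at a rate of about
$3q^7\eps$, in agreement with the formal result of Hinch and Kelmanson
\cite{HK}.

\item {\em Nearly critical flux.} The wave speed $b_0=1/n$ satisfies
$$
b_0^3+3b_0^2=4-9q^2\cos x\,,\qquad H_0=\frac{3q}{2+b_0}\,.
$$
Let $\mu=\sqrt{4-9q^2}$. As $q\to2/3$, the function $b_0$ is comparable to
$\mu+|x|$ on $[-\pi,\pi]$, and $H_0$ is comparable to $1$. The numerator in
Eq.~(\ref{eq:def-Kc}) is therefore comparable to $1/\mu$, and the denominator
to $\log(1/\mu)$. Hence $K_c\to-\infty$. If $q$ is so close to $2/3$ that
$K_c<0$, then the condition on $K_l$ in Theorem~\ref{thm:main}(a) holds for
every $\ell$ once $\eps$ is small. In the range $|\delta|^3\le c\eps$, these
flows are asymptotically stable on cylinders of every length.

\item {\em The model operator of \cite{BKO,BC}.} The operator
$$
A_0u=-\bigl\{(1-\alpha_1\cos x)u+\alpha_2\sin x\,u'
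+\alpha_3(u'+u''')\bigr\}'
$$
has the form of Eq.~(\ref{eq:def-AK}) with $K=0$, $p=P=1$,
$b=1/n=1-\alpha_1\cos x$, $\delta=\alpha_2$ and $\eps=\alpha_3$. For
$0<\alpha_1<1$ it has all the properties listed at the end of
Section~\ref{sec:steady}, so the proofs apply with constants depending on
$\alpha_1$. For small $\alpha_2$ and $\alpha_3>0$, we conclude that
$\kappa(A_0)=0$ when $|\alpha_2|^3\le c\,\alpha_3$. As $\alpha_2\to0$ and
$\alpha_3/|\alpha_2|^3\to0$, the ratio of $\kappa(A_0)$ to
$\sqrt{|\alpha_2|/\alpha_3}$ tends to
$\frac1\pi\int_0^\pi\sqrt{\sin x}\,dx\approx0.763$.
\end{itemize}

\end{document}
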